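\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}

\begin{document}

\title{Alternating knots with exponentially large boundary slope diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the largest boundary slope diameter of an alternating knot with $c$ crossings grows exponentially in $c$, with base between $1.765$ and $6$. For knots with at most $t$ twist regions, its logarithm is asymptotic to $t\log(c/t)$ as $t$ and $c/t$ tend to infinity. We also show that every rational number is a boundary slope of an alternating knot.
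\end{abstract}

\maketitle

\section{Introduction}

A knot $K$ in $S^3$ has finitely many boundary slopes~\cite{Hatcher}. Write $\diam(K)$ for the largest finite boundary slope minus the smallest, and $c(K)$ for the crossing number. We show that $\diam(K)$ can be exponentially large in $c(K)$ for alternating knots, and that no faster growth is possible.

Mattman, Maybrun and Robinson~\cite{MMR} proved $\diam(K)=2c(K)$ for $2$-bridge knots, and Ichihara and Mizushima~\cite{IM} proved $\diam(K)\le 2c(K)$ for Montesinos knots. For alternating knots, the slopes of the two checkerboard surfaces differ by $2c(K)$; see \cite{CT,Howie}. Computations of Culler and of Kabaya, reported in \cite{IMNS}, show that the diameter can be larger. Ishikawa, Mattman, Namiki and Shimokawa~\cite{IMNS} then proved that $\diam(K)/c(K)$ is unbounded. Their alternating knots have $4n$ crossings and diameter at least $4(n+1)^2-8$. This quadratic growth is the fastest we know of in the literature.

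\begin{thm}\label{thm:main}
Let
\[
\omega=\Bigl(\frac{3+\sqrt5}{2}\Bigr)^{1/6}\Bigl(\frac{5+\sqrt{21}}{2}\Bigr)^{1/6}\bigl(3+2\sqrt2\bigr)^{1/12}=1.765\ldots.
\]
\begin{enumerate}
\item There is a constant $C>0$ such that, for every sufficiently large integer $c$, some hyperbolic alternating knot $K$ has $c(K)=c$ and $\diam(K)\ge C\omega^c$.
\item Every knot $K$ with $c(K)=c$ satisfies $\diam(K)\le 32c^2\,6^c$.
\end{enumerate}
\end{thm}

Thus the maximal diameter is $e^{\Theta(c)}$, both for alternating knots and for all knots. Some exponential upper bound also follows from normal surface theory~\cite{JS,HLP}; the point of (2) is the explicit base. We do not determine the optimal base. We do obtain the exact leading term of the logarithm when the twist regions are long. Here a \emph{twist region} is a part of a diagram consisting of $n\geq 1$ consecutive half twists of two strands. Let $\Delta(c,t)$ be the largest diameter of a knot having a diagram with at most $c$ crossings, divided among at most $t$ twist regions. Define $\Delta_{\rm alt}(c,t)$ in the same way using alternating diagrams.

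\begin{thm}\label{thm:twist}
There is a constant $C$ such that, for $t\ge13$ and $c\ge2t$,
\[
\lfloor c/t\rfloor^{\,t-7}\le\Delta_{\rm alt}(c,t)\le\Delta(c,t)\le (Cc/t)^t.
\]
In particular, $\log\Delta_{\rm alt}(c,t)$ and $\log\Delta(c,t)$ are asymptotic to $t\log(c/t)$ as $t\to\infty$ and $c/t\to\infty$.
\end{thm}

Hatcher and Oertel~\cite{HO} realized every rational number as a boundary slope of a Montesinos knot. Kabaya, and Dunfield and Garoufalidis~\cite{DG}, found non-integral slopes of alternating knots. Ishikawa, Mattman and Shimokawa~\cite{IMS} realized every denominator by an alternating knot and asked whether every rational number occurs \cite[Problem~1.4]{IMS}. Our construction answers this question.

\begin{thm}\label{thm:rational}
Every rational number is a boundary slope of a hyperbolic alternating knot.
\end{thm}

The large slopes in \cite{IMNS} come from the near equality of $\frac1n$ and $\frac1{n+1}$. We replace these fractions by invariants of two planar electrical networks, and we replace edgepaths by representations. Section~\ref{sec:net} builds an alternating link from two networks. Section~\ref{sec:rep} constructs a representation of its group over a valued field, and Section~\ref{sec:slope} calculates the resulting boundary slopes. Section~\ref{sec:upper} contains the upper bounds. We choose the networks and prove the theorems in Section~\ref{sec:proof}.

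\section{Networks and encircled tangles}\label{sec:net}

A \emph{segment} of a diagram joins two consecutive crossings. An \emph{arc} joins two consecutive undercrossings. A \emph{corner} is one of the four quadrants at a crossing. Each oriented segment has a Wirtinger meridian, which is inverted when the orientation is reversed. At a crossing whose overstrand has meridian $\mu$, the meridians of the coherently oriented under-segments to its left and right satisfy
\begin{equation}\label{eq:wirt}
\mu_{\rm left}=\mu\,\mu_{\rm right}\,\mu^{-1}.
\end{equation}
The crossing is positive if the understrand runs from right to left. Thus $\mu_{\rm out}=h\mu_{\rm in}h^{-1}$, where $h=\mu^{\pm1}$ according to the sign. The product $h_n\cdots h_1$ along a component is its \emph{blackboard longitude} $\lambda^{\rm bb}$. For a knot diagram of writhe $w$ we have $\lambda^{\rm bb}=\lambda\mu^w$, with $\lambda$ the preferred longitude.

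We use the classical correspondence between tangles and electrical networks; see~\cite{GK}.

\begin{dfn}
A \emph{network} $\alpha$ is a finite connected graph in a disk, with two vertices, the \emph{terminals}, at the west and east points of the boundary. Each edge has resistance $1$. We write $|\alpha|$ for the number of edges and $R_\alpha$ for the effective resistance between the terminals, and we set $\theta_\alpha=R_\alpha/(1+R_\alpha)$.
\end{dfn}

Let $T(\alpha)$ be the alternating tangle diagram with Tait graph $\alpha$, in which the overstrand runs from SW to NE whenever an edge is viewed horizontally. The strands entering the disk at NW and SE first pass under. Those entering at NE and SW first pass over.

Send a unit current through $\alpha$, and let $V$ be the potential, equal to $0$ at the west terminal and $R_\alpha$ at the east terminal. Let $V^*$ be the conjugate potential on the faces, equal to $0$ on the north face and $1$ on the south face. So, when an edge is viewed horizontally, $V^*$ increases from north to south by the amount that $V$ increases from west to east. Give the segment between a vertex $p$ and a face $f$ the \emph{color}
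\[
\theta=\frac{V(p)+V^*(f)}{1+R_\alpha}\in[0,1].
\]
The ends NW, NE, SE, SW have colors $0,\theta_\alpha,1,1-\theta_\alpha$. At the crossing of an edge carrying current $I$, the two over-segments have the same color, and the two under-segments have that color plus and minus $|I|/(1+R_\alpha)$. So $\theta$ is a real Fox coloring. We call $|I|/(1+R_\alpha)$ the \emph{gap} of the edge.

\begin{dfn}
Given networks $\alpha$ and $\beta$, draw $T(\alpha)$ inside a round circle. Outside, draw the image of $T(\beta)$ under inversion in the circle, keeping over and under at each crossing. Add the circle itself as a component, the \emph{ring}, passing under at NW and SE and over at NE and SW. We denote the resulting diagram by $D(\alpha,\beta)$.

The pair $(\alpha,\beta)$ is \emph{admissible} if $\delta=|\theta_\alpha-\theta_\beta|$ is positive and every edge of $\alpha$ and $\beta$ has gap greater than $\delta$.
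\end{dfn}

The diagram $D(\alpha,\beta)$ is connected and alternating, and it has $|\alpha|+|\beta|+4$ crossings. Tangles encircled in this way were studied, for a different purpose, by Thistlethwaite and Tsvietkova~\cite{TT}.

\begin{lem}\label{lem:tait}
If $(\alpha,\beta)$ is admissible, then both Tait graphs of $D(\alpha,\beta)$ are loopless, are $2$-connected, and have a $K_4$ minor.
\end{lem}

\begin{proof}
Every edge carries a nonzero current, so it lies on a simple path between the terminals. Hence each network, and its dual, becomes loopless and $2$-connected when an edge is added between its terminals. One Tait graph of $D(\alpha,\beta)$ is $K_4$ with one edge replaced by $\alpha$ and the opposite edge replaced by the dual of $\beta$. It has the stated properties, and so does its dual.
\end{proof}

\section{Representations from colorings}\label{sec:rep}

Let $\mathbb F$ be the algebraically closed field of formal Puiseux series over $\mathbb C$ in a variable $\varpi$, with valuation $v(\varpi)=1$. In Sections~\ref{sec:rep} and~\ref{sec:slope}, a \emph{representation} is a homomorphism from a link group to $\SL(\mathbb F)$ under which all meridians have the same trace $\tau=M+M^{-1}$, with $v(M)\neq0$. We identify meridians with their images.

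Fix an admissible pair $(\alpha,\beta)$. Let $A$ and $B$ be the arcs of $D(\alpha,\beta)$ passing over the ring at NW and SE. Let $P$ and $Q$ be the arcs of $T(\alpha)$ ending at NE and SW, and let $P'$ and $Q'$ be the corresponding arcs outside. Bold letters denote the meridians of these six arcs, oriented outward across the ring.

Every arc off the ring has a color, with $\theta(A)=0$ and $\theta(B)=1$. Choose an integer $N>0$ such that all the numbers $x_g=N\theta(g)$ are even integers, and set
\[
M=\varpi^{N(\theta_\alpha-\theta_\beta)/2},\qquad m=|v(M)|=N\delta/2 .
\]
Every arc $g\ne A,B$ off the ring passes over exactly one crossing. Let $h$ and $k$ be the arcs ending under that crossing, with $x_h<x_k$. Admissibility gives
\begin{equation}\label{eq:gap}
x_k-x_g=x_g-x_h\ge 2m+1 .
\end{equation}
Orient $g$ so that $h$ is on its right, and orient $A$ and $B$ outward. These orientations need not be coherent along the link. For $u\ne0$ put
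\[
X(u,d)=\begin{pmatrix}\tau-d& (d(\tau-d)-1)/u\\ u&d\end{pmatrix}.
\]

\begin{prop}\label{prop:rep}
There is a representation of the link group of $D(\alpha,\beta)$ with the following properties.
\begin{enumerate}
\item Each arc $g$ off the ring has meridian $X_g=X(u_g,d_g)$, with $v(u_g)=x_g$ and $v(d_g)>m$. Moreover $u_A=1$.
\item The arc of the ring over NE, oriented clockwise, has meridian $\nu=\diag(M,M^{-1})$. The blackboard longitude based there is $\diag(z,z^{-1})$, with $v(z)=N$.
\end{enumerate}
\end{prop}

The proof finds the leading terms and then applies the implicit function theorem, as Kabaya~\cite{Kabaya} does for gluing equations.

\begin{proof}
For an unknown $z$, set
\[
u_A=1,\qquad u_B=-z,\qquad d_A=d_B=\frac{\tau z}{1+z}.
\]
Direct multiplication shows that $\gamma=\bB\bA$ equals $\diag(z^{-1},z)$.

At the crossing under $g$, the relation \eqref{eq:wirt} reads $X_k=X_gX_h^{\varepsilon}X_g^{-1}$ for some $\varepsilon=\pm1$. Let $a\in\{\tau-d_h,\,d_h\}$ be the upper left entry of $X_h^\varepsilon$. We have
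\begin{equation}\label{eq:bruhat}
X_g=\begin{pmatrix}1&(\tau-d_g)/u_g\\0&1\end{pmatrix}
\begin{pmatrix}0&-1/u_g\\u_g&0\end{pmatrix}
\begin{pmatrix}1&d_g/u_g\\0&1\end{pmatrix}.
\end{equation}
Conjugating $X_h^\varepsilon$ by the rightmost factor gives a matrix with lower left entry $\varepsilon u_h$ and upper left entry $\eta_0=a+\varepsilon u_hd_g/u_g$. Conjugating by the other two factors gives the bottom row $(u',\,\eta_0-(\tau-d_g)u'/u_g)$, where $u'=\varepsilon u_g^2(1-\tau\eta_0+\eta_0^2)/u_h$. Therefore, if we put
\[
\eta=d_k+(\tau-d_g)u_k/u_g,
\]
the relation is equivalent to the two equations
\begin{equation}\label{eq:cross}
d_g=\varepsilon(\eta-a)\frac{u_g}{u_h},\qquad
\varepsilon\frac{u_hu_k}{u_g^2}=1-\tau\eta+\eta^2 .
\end{equation}
The first says that $\eta=\eta_0$. We impose \eqref{eq:cross} for every $g\neq A,B$ off the ring, together with one more equation:
\begin{equation}\label{eq:ring}
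\bP'_{21}=M^{-2}\,\bP_{21}.
\end{equation}

Substitute $u_g=\varpi^{x_g}\bar u_g$, $d_g=\varpi^m\bar d_g$ and $z=\varpi^N\bar z$. There are $2(|\alpha|+|\beta|)+1$ unknowns $\bar u_g,\bar d_g,\bar z$, and equally many equations. Since $N>2m$, we have $\bar d_A=\bar d_B=O(\varpi)$. By \eqref{eq:gap}, $\eta=\varpi^m(\bar d_k+O(\varpi))$. Also $x_{P'}=x_P-2v(M)$. So the equations become
\[
\bar d_g=O(\varpi),\qquad
\varepsilon\,\bar u_h\bar u_k\bar u_g^{-2}=1-\bar d_k+O(\varpi),\qquad
\bar u_{P'}\bar u_P^{-1}=\pm1,
\]
where $\bar u_A=1$ and $\bar u_B=-\bar z$. Each $O(\varpi)$ is $\varpi$ times a polynomial over $\mathbb C[[\varpi]]$ in the $\bar d_g$, $\bar u_g^{\pm1}$ and $\bar z^{\pm1}$.

At $\varpi=0$ all the $\bar d_g$ vanish, and a square system of monomial equations remains. We claim that its exponent matrix is nonsingular. A kernel element is a function $y$ on the arcs off the ring with
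\[
y_A=0,\qquad 2y_g=y_h+y_k,\qquad y_P=y_{P'}.
\]
Repeatedly passing from $g$ to $h$ lowers the color, so it leads from any arc to $A$ or $B$. By the maximum principle, $y$ is determined by $y_A$ and $y_B$, so $y=y_B\theta$. Then $\theta_\alpha\ne\theta_\beta$ forces $y=0$, proving the claim. The monomial system therefore has a solution in nonzero complex numbers. At that solution the Jacobian of the whole system is block triangular and invertible. Hensel's lemma gives a solution over $\mathbb C[[\varpi]]$ with $\bar u_g$ and $\bar z$ units and $v(\bar d_g)>0$. This gives (1). Note also that $v(\eta)>m$.

It remains to check the four crossings on the ring. The relations already established in the two tangles imply
\[
\bA\bP\bB\bQ=\bA\bP'\bB\bQ'=I .
\]
Hence $\bP\gamma=\bA^{-1}\bQ^{-1}\bA$ and $\bP'\gamma=\bA^{-1}\bQ'^{-1}\bA$. So $\bP,\bP',\bP\gamma,\bP'\gamma$ all have trace $\tau$. As $z\ne z^{-1}$, the matrices $\bP$ and $\bP'$ have the same diagonal. By \eqref{eq:ring} and the determinant, $\bP'=\nu\bP\nu^{-1}$. Give the other arc of the ring the meridian $\nu'=\bA\nu\bA^{-1}$. Since $\nu$ commutes with $\gamma$, we obtain $\nu=\bB\nu'\bB^{-1}$ and $\bQ'=\nu'\bQ\nu'^{-1}$. These are the four required relations. The blackboard longitude of the ring is $\bA^{-1}\bB^{-1}=\gamma^{-1}$.
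\end{proof}

Call a crossing \emph{irreducible} if the meridians of its overstrand and of an under-segment have no common eigenvector.

\begin{lem}\label{lem:irr}
For the representation of Proposition~\ref{prop:rep}, every crossing is irreducible.
\end{lem}

\begin{proof}
The eigenvectors of $X_g$ are $(\zeta,1)$, where
\begin{equation}\label{eq:zeta}
\zeta=(M^{\pm1}-d_g)/u_g,\qquad v(\zeta)=-x_g\pm m .
\end{equation}
With \eqref{eq:gap}, this settles the crossings off the ring. It also shows that the off-diagonal entries of $X_g$ are nonzero. So the diagonal matrix $\nu$ shares no eigenvector with $\bA$, $\bB$, $\bP$ or $\bP\gamma=\bA^{-1}\bQ^{-1}\bA$. This settles the other four crossings.
\end{proof}

\section{Calculation of boundary slopes}\label{sec:slope}

Let $\rho$ be a representation for an oriented diagram. For the $i$th component, let $L_i$ be the eigenvalue of the blackboard longitude on the $M$-eigenvector of the meridian. Define
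\[
b(\rho)=-\sum_i \frac{v(L_i)}{v(M)} .
\]
Reversing a component inverts both its meridian and its longitude, so $b(\rho)$ does not depend on the orientations.

To calculate $b(\rho)$, choose an $M$-eigenvector $e(X)$ for each matrix $X$ of trace $\tau$. At a crossing with $\mu_{\rm out}=h\mu_{\rm in}h^{-1}$, define the \emph{factor} $\kappa$ by $h\,e(\mu_{\rm in})=\kappa\, e(\mu_{\rm out})$. Then $L_i$ is the product of the factors at the undercrossings of the $i$th component.

\begin{lem}[\cite{CS,CCGLS}]\label{lem:cs}
If $\rho$ is a representation for a knot diagram of writhe $w$, then $b(\rho)+w$ is a boundary slope of the knot.
\end{lem}

Indeed, the image of $\rho$ is defined over some $\mathbb C((\varpi^{1/n}))$, so the knot group acts on the tree of $\SL$ of that field. If $p/q=b(\rho)+w$, then $\mu^p\lambda^q$ fixes a vertex and $\mu$ does not. In this situation Culler--Shalen theory provides an essential surface of slope $p/q$.

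\begin{lem}\label{lem:b}
The representation of Proposition~\ref{prop:rep} satisfies
\[
b(\rho)=\frac{2}{\theta_\beta-\theta_\alpha}+J,
\]
where $J$ is an integer with $J\equiv|\alpha|+|\beta|\pmod 2$ and $|J|\le|\alpha|+|\beta|+2$.
\end{lem}

\begin{proof}
The ring contributes $-N/v(M)=2/(\theta_\beta-\theta_\alpha)$. For the other components we use eigenvectors of the form $(\zeta,1)$. Define the \emph{error} of a crossing to be $v(\kappa)-\frac12(x_{\rm out}-x_{\rm in})$. The subtracted terms cancel along each component, so the sum of the errors is $\sum v(L_i)$ over these components. Reversing the direction of travel through a crossing, with the same eigenvectors, negates the error.

Consider a crossing off the ring, traversed from $h$ to $k$. The rightmost factor of \eqref{eq:bruhat} sends an eigenvector $(\zeta,1)$ of $X_h^\varepsilon$ to $(\zeta',1)$, where $\varepsilon u_h\zeta'+\tau-\eta=M^{\pm1}$. Hence
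\[
\kappa=u_g\zeta'=\varepsilon(\eta-M^{\mp1})\,u_g/u_h .
\]
Since $v(\eta)>m$ and $x_g-x_h=\frac12(x_k-x_h)$, the error is $\pm m$.

From $P$ to $P'$ the factor is $M^{-1}$, and $x_{P'}-x_P=-2v(M)$. The error is $0$.

From $Q$ to $Q'$, let $(\zeta,1)$ and $(\zeta',1)$ be the two eigenvectors. We have $\nu\bA^{-1}(\zeta,1)=\kappa\bA^{-1}(\zeta',1)$. The second coordinates give
\[
M^{-1}(\tau-d_A-\zeta)=\kappa(\tau-d_A-\zeta').
\]
By \eqref{eq:gap}, both $x_Q$ and $x_{Q'}$ exceed $2m$. So, by \eqref{eq:zeta}, $\zeta$ and $\zeta'$ have valuation less than $-m=v(\tau-d_A)$. Therefore $v(\kappa)=-v(M)+v(\zeta)-v(\zeta')$. Since $x_{Q'}-x_Q=2v(M)$, the error is $0$ or $\pm2m$. Summing the errors and dividing by $-v(M)=\pm m$ proves the lemma.
\end{proof}

Next we pass from links to knots. The operation below extends a representation over an added tangle; compare \cite{IMS0}.

\begin{dfn}
Take a corner of a connected alternating diagram, and view its two segments as parallel vertical strands. Let $j,k\ge3$, with $j$ odd. If the strands belong to the same component, require $k$ to be even. A \emph{$(j,k)$-insertion} replaces the strands by two vertical twist regions with $j$ and $k$ crossings, placed side by side, with their inner top ends joined and their inner bottom ends joined. The crossings are chosen to keep the diagram alternating.
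\end{dfn}

If $k$ is odd, the insertion merges the two components. If $k$ is even, it does not change how the four ends are connected. Both new twist regions have the same handedness $\varepsilon=\pm1$, by which we mean the sign of their crossings under parallel orientations. It depends only on the checkerboard color of the corner, and the two colors give opposite signs. In one Tait graph, the insertion adds a vertex joined by $j$ and $k$ edges to the two ends of an existing edge. So it preserves the properties in Lemma~\ref{lem:tait}.

\begin{lem}\label{lem:insert}
Let $\rho$ be a representation, and make a $(j,k)$-insertion at a corner of an irreducible crossing. Then the new diagram has a representation $\rho'$ that agrees with $\rho$ outside the inserted tangle, and
$b(\rho')=b(\rho)+\varepsilon(j+k)$.
\end{lem}

\begin{proof}
Let $\mu$ be the meridian of the left strand oriented down, and $\mu'$ that of the right strand oriented up. We seek $\sigma\in\SL(\mathbb F)$ with
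\[
\tr\sigma=\tau,\qquad \tr(\mu\sigma)=-2\cos(2\pi/j),\qquad \tr(\mu'\sigma)=-2\cos(2\pi/k).
\]
By irreducibility, $I,\mu,\mu'$ are linearly independent and $\det(\mu\mu'-\mu'\mu)\ne0$. The three linear conditions define an affine line of matrices with direction $\mu\mu'-\mu'\mu$. The determinant has degree two on this line, so it takes the value $1$.

Let $W=\mu'\sigma$, so that $\tr W=2\cos\phi$ with $\phi=\pi-2\pi/k$. If $k$ is even, then $W^{k/2}=\pm I$. If $k=2i+1$, then $W^k=-I$, and the Cayley--Hamilton theorem gives
\[
W^i\mu'-\sigma W^i=\frac{\sin((i+1)\phi)-\sin(i\phi)}{\sin\phi}\,(\mu'-\sigma)=0 .
\]
In either case $\mu'$ and $\sigma$ define a representation of the $(2,\varepsilon k)$ torus link. Likewise $\mu$ and $\sigma$ define one of the $(2,\varepsilon j)$ torus knot. So we may assign $\sigma$ to the two inner connecting strands, and this defines $\rho'$.

Orient the new link. This induces orientations of the old link and of the closures of the two new twist regions. The factors $\kappa$ of the new diagram are exactly those of these three diagrams, so $b$ is additive. In the closed $2$-braid with $k$ crossings, $\mu^{\varepsilon k}\lambda^{\rm bb}$ is the regular Seifert fiber if $k$ is odd. If $k$ is even, the fiber is $\mu^{\varepsilon k/2}\lambda^{\rm bb}$ on each component. The fiber is conjugate to $W^{\pm k}$ or $W^{\pm k/2}$, respectively, so it maps to $\pm I$. Hence this closed braid has $b=\varepsilon k$. In the same way the other has $b=\varepsilon j$.
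\end{proof}

\begin{prop}\label{prop:knot}
Let $(\alpha,\beta)$ be admissible. Let $K$ be a knot obtained from $D(\alpha,\beta)$ by successive insertions at corners of the original crossings, and let $c$ be the number of crossings of its diagram. Then $K$ is a hyperbolic alternating knot with $c(K)=c$, and it has a boundary slope
\[
r=\frac2{\theta_\beta-\theta_\alpha}+J',\qquad J'\in2\mathbb Z,\quad |J'|\le2c .
\]
In particular, $\diam(K)\ge 2/\delta-2c$. If $D(\alpha,\beta)$ has $n$ components, such a knot is obtained by $n-1$ insertions of type $(3,3)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:tait}, the diagram is reduced, prime and alternating, and it is not the standard diagram of a $(2,c)$ torus knot. So $c(K)=c$ by \cite{Kauffman,Murasugi,Thistlethwaite}, and $K$ is hyperbolic by \cite{Menasco,MT}.

The original crossings stay irreducible under insertions. So Lemmas~\ref{lem:irr}, \ref{lem:b} and~\ref{lem:insert} give a representation for which $b-2/(\theta_\beta-\theta_\alpha)$ is an integer congruent to $c$ modulo $2$ and at most $c$ in absolute value. The writhe has the same two properties, and we apply Lemma~\ref{lem:cs}. The bound on the diameter follows because $0$ is a boundary slope.

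Finally, a connected diagram with several components has a crossing between two of them. A $(3,3)$-insertion there merges the two and creates only self-crossings, so the process can be repeated.
\end{proof}

\section{Trees and upper bounds}\label{sec:upper}

We show that each boundary slope is determined by a small linear system. The system is a tropical form of the Ptolemy equations for the octahedral decomposition of a diagram~\cite{KKY}. Lemma~\ref{lem:iso} is the corresponding form of the isotropy relations of Hatcher~\cite{Hatcher} and Neumann and Zagier~\cite{NZ}. We give direct proofs.

Fix a connected oriented link diagram. Introduce real variables $x_R$ for the regions, $k_p$ for the crossings, $y_s$ for the segments, and $m_i$ for the components. Write $m_s$ for the variable of the component containing $s$. Set
\[
\ell_i=\sum(y_{\rm out}-y_{\rm in}),
\]
summed over the undercrossings of the $i$th component.

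Consider a corner of a region $R$ at a crossing $p$, between an over-segment $a$ and an under-segment $b$. Its \emph{position} is $(\iota,\jmath)\in\{0,1\}^2$, where $\iota=1$ if it lies to the left of $a$, and $\jmath=1$ if it lies to the left of $b$. Put
\[
X=x_R+k_p,\qquad Y=y_a-y_b,\qquad Z=\iota m_a-\jmath m_b .
\]

Suppose that the link group acts on a metric tree, and that the $i$th peripheral subgroup fixes a vertex or an end $\xi_i$. Choose a base vertex $o$. For a vertex or end $\xi$, let
\[
B_\xi(q)=\lim_{z\to\xi}\bigl(d(q,z)-d(o,z)\bigr).
\]
Then $\chi_i(g)=B_{\xi_i}(q)-B_{\xi_i}(gq)$ is independent of $q$ and is a homomorphism on the $i$th peripheral subgroup.

\begin{lem}\label{lem:trop}
There are values of the variables such that $m_i=\chi_i(\mu_i)$ and $\ell_i=-\chi_i(\lambda_i^{\rm bb})$, and such that two of $X,Y,Z$ are equal at every corner.
\end{lem}

\begin{proof}
Transport $\xi_i$ along its component by the rule $\xi_{\rm out}=h\xi_{\rm in}$ at undercrossings. The longitude fixes $\xi_i$, so this assigns to each segment $s$ a vertex or end $\xi_s$ fixed by $\mu_s$. By \eqref{eq:wirt}, we can assign a vertex $q_R$ to each region so that $q_{R'}=\mu_sq_R$ whenever $R'$ and $R$ lie to the left and right of $s$. Set $x_R=d(o,q_R)$. For $R,R'$ as above, set $y_s=B_{\xi_s}(q_R)$, so that $B_{\xi_s}(q_{R'})=y_s-m_s$.

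We have the cocycle identity $B_{h\xi}(hq)=B_\xi(q)+B_{h\xi}(ho)$. It gives $y_{\rm out}-y_{\rm in}=B_{\xi_{\rm out}}(ho)$ at an undercrossing. Summing along a component, it gives $\ell_i=B_{\xi_i}(\lambda_i^{\rm bb}o)=-\chi_i(\lambda_i^{\rm bb})$.

At a corner, let $z_a\to\xi_a$ and $z_b\to\xi_b$. In a tree, the two largest of
\[
d(o,q_R)+d(z_a,z_b),\qquad d(o,z_b)+d(q_R,z_a),\qquad d(o,z_a)+d(q_R,z_b)
\]
are equal. Subtract the third sum from all three. In the limit we obtain $x_R+k$, $Y-Z$ and $0$, where
\[
k=\lim\bigl(d(z_a,z_b)-d(o,z_a)-d(q_R,z_b)\bigr).
\]
If $\xi_a=\xi_b$, then $Y=Z$ at all four corners of the crossing, and we choose $k_p$ arbitrarily. Otherwise $k$ is finite. Moving to the left across the understrand replaces $q_R$ by $\mu_bq_R$, which adds $m_b$ to $k$. Moving to the left across the overstrand applies $\mu_a$ to $q_R$, $z_a$ and $z_b$, which subtracts $m_a$ from $k$. So $k=k_p-Z$ for a number $k_p$ depending only on the crossing. The three limits are then $X-Z$, $Y-Z$ and $0$.
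\end{proof}

A \emph{corner system} is a choice, at each corner, of one of the linear equations
\[
\text{(I)}\ X=Z,\qquad \text{(II)}\ X=Y,\qquad \text{(III)}\ Y=Z.
\]

\begin{lem}\label{lem:iso}
Any two solutions of one corner system satisfy
$\sum_i(m_i\ell_i'-m_i'\ell_i)=0$.
\end{lem}

\begin{proof}
At each corner the vectors $(X-Z,Y-Z)$ and $(X'-Z',Y'-Z')$ are proportional. That is,
\begin{equation}\label{eq:corner}
XY'-X'Y+Z(X'-Y')-Z'(X-Y)=0 .
\end{equation}
Give the corner the sign $\sigma=\varepsilon(-1)^{\iota+\jmath}$, where $\varepsilon$ is the sign of the crossing. Then $\sigma Y$ is the change in $y$ across the corner as one goes counterclockwise about the crossing. So $\sigma Y$ sums to zero around every crossing and around every region, as does $\sigma Y'$. Hence $\sum\sigma XY'=\sum\sigma X'Y=0$.

For any function $F$ on the four corners of a crossing, indexed by position,
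\[
\sum\sigma ZF=\varepsilon m_a(F_{11}-F_{10})-\varepsilon m_b(F_{11}-F_{01}).
\]
At a positive crossing the overstrand passes from $\jmath=1$ to $\jmath=0$, and the understrand passes from $\iota=0$ to $\iota=1$. At a negative crossing both directions are reversed.

For $F=X'$, each of the two terms is therefore $-m_s$ times the change in $x'$ of the region on the left of the strand. These changes cancel along each component, so $\sum\sigma ZX'=0$. For $F=Y'$, the first term is $-m_a$ times the change in $y'$ along the overstrand, and the second is $m_b$ times its change along the understrand. Along the $i$th component these changes total $-\ell_i'$ and $\ell_i'$, respectively. So $\sum\sigma ZY'=2\sum m_i\ell_i'$. The same formulas hold with the two solutions exchanged. Now multiply \eqref{eq:corner} by $\sigma$ and sum.
\end{proof}

Let $S$ be an orientable essential surface in the exterior of a knot, with finite boundary slope $r$. The knot group acts on the tree dual to $S$. Since $S$ is essential, each lift of $S$ to the universal cover meets a boundary plane in at most one line. So the peripheral subgroup translates a line of the tree, and the kernel of this action is generated by the slope of $S$. Choose an end of this line and rescale the metric so that
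\begin{equation}\label{eq:chi}
\chi(\mu)=1,\qquad \chi(\lambda)=-r .
\end{equation}

\begin{prop}\label{prop:upper}
If a knot has a reduced diagram with $c\ge3$ crossings and writhe $w$, then each of its finite boundary slopes satisfies $|r-w|\le16c^26^c$.
\end{prop}

\begin{proof}
By \eqref{eq:chi} and Lemma~\ref{lem:trop}, some corner system has a solution with $m=1$ and $\ell=r-w$. By Lemma~\ref{lem:iso}, every solution of it with $m=1$ has this value of $\ell$.

Set $m=1$, and eliminate each $k_p$ by taking differences of the equations of types I and II at $p$. This leaves at most four equations in $x$ and $y$ at each crossing, with integer coefficients and with constant terms at most $2$ in absolute value. We claim that the differences can be chosen so that any subset of the coefficient vectors at one crossing has Gram determinant at most $36$.

Since the diagram is reduced, the four regions at a crossing are distinct, as are the four segments. An equation of type III has squared norm $2$. A difference has squared norm $2$ for types I and I, and $4$ for types I and II. For types II and II it has squared norm $4$ if the corners are adjacent, and $6$ if they are opposite. Hadamard's inequality now handles most cases.
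\begin{itemize}
\item With three or four equations of type III, the bound is $2^4$.
\item With two of type III, it is $2\cdot2\cdot6$.
\item With one of type III, take differences at adjacent corners. The bound is $2\cdot4\cdot4$.
\item With none of type III and at least two of type I, subtract one equation of type I from the others. The bound is $2\cdot4\cdot4$.
\end{itemize}
In the remaining case, label the equations $E_1,\dots,E_4$ cyclically so that $E_1,E_2,E_3$ have type II. Whether $E_4$ has type I or II, the Gram matrix of $E_1-E_2$, $E_2-E_3$, $E_3-E_4$ has diagonal entries $4$ and off-diagonal entries $-1,-1,-2$ in some order. Its determinant is $36$, and its proper principal minors are at most $16$. This proves the claim.

The volume spanned by a set of vectors is at most the product of the volumes spanned by the parts of any partition of it. So every minor of the coefficient matrix is at most $6^c$ in absolute value. Choose a maximal nonsingular square submatrix and set the other variables to zero. By Cramer's rule we get a solution with $|y_s|\le 8c\cdot6^c$ for all $s$. Since $\ell$ is a sum of $2c$ terms $\pm y_s$, the result follows.
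\end{proof}

For the next bound we use the familiar augmentation of twist regions by crossing circles; see \cite{Lackenby}.

\begin{prop}\label{prop:uppertwist}
There is a constant $C$ such that, if the crossings of a diagram of $K$ are divided into twist regions with $n_1,\dots,n_t$ crossings, then $\diam(K)\le C^tn_1\cdots n_t$.
\end{prop}

\begin{proof}
Encircle each twist region by a crossing circle and remove its full twists. This gives a connected link diagram with at most $5t$ crossings. Number the components so that the $0$th comes from $K$ and the $i$th is the $i$th circle. The exterior of $K$ is recovered by Dehn fillings that kill $\mu_i\lambda_i^{j_i}$, where $j_i=\pm\lfloor n_i/2\rfloor$. The blackboard longitude of the $0$th component becomes $\lambda\mu^{w'}$, for an integer $w'$ depending only on the diagram.

Given a finite boundary slope $r$ of $K$, let the link group act on the dual tree through the group of $K$. The peripheral subgroup of each circle has cyclic image, so it fixes a vertex or an end. By Lemma~\ref{lem:trop}, some corner system has a solution with $\ell_0=r-w'$ that also satisfies
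\[
m_0=1,\qquad m_i=j_i\ell_i\quad(1\le i\le t).
\]
Take any other solution of this enlarged system. In Lemma~\ref{lem:iso} the terms with $i\ge1$ vanish, so it has the same $\ell_0$.

There are at most $20t$ corner equations, and in each the absolute values of the coefficients sum to at most $4$. For $m_i=j_i\ell_i$ they sum to at most $1+4|j_i|\le3n_i$. Only the equation $m_0=1$ is inhomogeneous. By Cramer's rule and Hadamard's inequality, there is a solution whose coordinates are at most $4^{20t}\prod 3n_i$ in absolute value. Thus $|r-w'|\le10t\cdot4^{20t}\prod3n_i$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:twist} and~\ref{thm:rational}}\label{sec:proof}

For Theorem~\ref{thm:main} we need two networks with extremely close resistances. We use a long cylindrical grid with a cap at each end. The potential on the grid has five nonconstant Fourier modes. We design the caps so that a signal from the terminals must travel the length of the cylinder in each mode in turn. The two networks differ only in how they terminate the last mode.

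Below, a connection of conductance $p/q$ means $p$ parallel paths of $q$ edges each. We write $f\asymp g$ if $f/g$ is bounded above and below by positive constants independent of $n$.

\begin{prop}\label{prop:cyl}
For all large $n$ there is an admissible pair $(\alpha,\beta)$ such that $|\alpha|+|\beta|\le24n+O(1)$, the diagram $D(\alpha,\beta)$ has $O(1)$ components, and $\delta\asymp\omega^{-24n}$.
\end{prop}

\begin{proof}
Start with the cylindrical grid on $\mathbb Z/6\times\{0,\dots,n\}$. It consists of $n+1$ hexagons, the \emph{levels}, with corresponding vertices of consecutive levels joined. It has $12n+6$ edges.

At level $0$, add conductance $3$ parallel to the edges $12$ and $45$, and conductance $7$ parallel to $23$ and $34$. Join a new vertex $s$ to the vertices $0,\dots,5$ with conductances
\[
(a_0,\dots,a_5)=(12,6,6,0,6,6).
\]
Join a new vertex $s'$ to $2,3,4$ with conductance $3$ each. This can be done in the disk bounded by the hexagon, with $s$ and $s'$ on a common face. They are the terminals.

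At level $n$, add one edge parallel to each of $01$, $23$ and $45$. To obtain $\alpha$, attach one more level of the grid. To obtain $\beta$, instead add conductance $\frac18$ parallel to each edge of level $n$, and join a new vertex to all six vertices of that level with conductance $\frac38$.

The following vectors, with the constant vector, form an orthogonal eigenbasis for the Laplacian of the hexagon:
\[
\begin{array}{ll}
f_1=(2,1,-1,-2,-1,1),& f_2=(0,1,-1,0,1,-1),\\
f_3=(0,1,1,0,-1,-1),& f_4=(2,-1,-1,2,-1,-1),\\
f_5=(1,-1,1,-1,1,-1).
\end{array}
\]
Their eigenvalues are $(\mu_1,\dots,\mu_5)=(1,3,1,3,4)$.

The effective resistance is the maximum of $2(V(s)-V(s'))-\mathcal E(V)$ over all potentials $V$, where $\mathcal E$ is the Dirichlet energy. We first maximize over the values at vertices off the cylinder. Write $[ij]$ for the bilinear form $(f(i)-f(j))(g(i)-g(j))$.

Eliminating $s$ and $s'$ produces the constant $\frac1{36}+\frac19=\frac5{36}$ and the linear term $\frac13\langle f_1,V_0\rangle$, where $V_0$ is the potential on level $0$. The energy added at level $0$ is given by the form
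\begin{align*}
\mathcal E_0(f,g)={}&\Bigl(\sum a_if(i)g(i)-\tfrac1{36}\sum a_if(i)\sum a_ig(i)\Bigr)\\
&+3\bigl([12]+[45]\bigr)+8\bigl([23]+[34]\bigr)+[24].
\end{align*}
This form is invariant under $i\mapsto-i$, so $f_1,f_4,f_5$ are $\mathcal E_0$-orthogonal to $f_2,f_3$. The remaining off-diagonal values, term by term, are
\[
\begin{array}{ll}
\mathcal E_0(f_1,f_4)=48+0-48+0=0,&\mathcal E_0(f_1,f_5)=-8-24+32+0=0,\\
\mathcal E_0(f_2,f_3)=0+0-16-4=-20,&\mathcal E_0(f_4,f_5)=24+0-96+0=-72 .
\end{array}
\]

At level $n$, the three extra edges give the form $[01]+[23]+[45]$. The differences of $f_1,\dots,f_5$ along these edges are
\[
(1,1,-2),\quad(-1,-1,2),\quad(-1,1,0),\quad(3,-3,0),\quad(2,2,2).
\]
So its only nonzero off-diagonal values are on $(f_1,f_2)$ and $(f_3,f_4)$. The rest of this cap gives a diagonal form. Its value on $f_i/\|f_i\|$ is $\mu_i/(1+\mu_i)$ for $\alpha$ and $(3+\mu_i)/8$ for $\beta$. These values agree for $i\le4$, and for $i=5$ they are $\frac45$ and $\frac78$.

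The constant vector lies in the kernel of all the cap forms and is orthogonal to $f_1$, so it plays no role. Use as coordinates the coefficients of $f_i/\|f_i\|$ on each level. List them in order of $i$, with the levels increasing for odd $i$ and decreasing for even $i$. By the calculations above, the energy matrices $H_\alpha$ and $H_\beta$ are tridiagonal. Their superdiagonal entries are $-1$, apart from four nonzero constants. They differ only in the last diagonal entry, by $\frac3{40}$. In both cases
\[
R=\tfrac5{36}+\tfrac13(H^{-1})_{11}.
\]
Let $\Pi\neq0$ be the product of the superdiagonal entries, so $|\Pi|$ does not depend on $n$. The corner entry of $H^{-1}$ is $\pm\Pi/\det H$. The identity $H_\alpha^{-1}-H_\beta^{-1}=H_\alpha^{-1}(H_\beta-H_\alpha)H_\beta^{-1}$ therefore gives
\[
R_\alpha-R_\beta=\frac{\Pi^2}{40\det H_\alpha\det H_\beta}.
\]

Let $H_0$ be the matrix of the cylinder alone. It has five blocks, the $i$th being $\mu_iI$ plus the Laplacian of a path with $n+1$ vertices. The three-term recurrence shows that this block has determinant $\asymp\Lambda_i^n$, where $\Lambda_i>1$ and $\Lambda_i+\Lambda_i^{-1}=2+\mu_i$. The product of the five $\Lambda_i$ is $\omega^{12}$. Now $H_0\ge I$, and $H_\alpha-H_0$ and $H_\beta-H_0$ are positive semidefinite of bounded rank and norm. Hence
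\[
\det H_\alpha\asymp\det H_\beta\asymp\det H_0\asymp\omega^{12n}.
\]
Both resistances are at most $\frac12$, as one sees from the connection through vertex $2$ of level $0$. So $\delta\asymp\omega^{-24n}$.

By the matrix-tree theorem, the cylinder has $\frac16\det H_0$ spanning trees. Each cap is built by adding boundedly many paths of bounded length between vertices at bounded distance. Each such addition multiplies the number of spanning trees by a bounded factor. So each network has $O(\omega^{12n})$ spanning trees. By Kirchhoff's theorem, every current is an integer multiple of the reciprocal of that number. Thus every nonzero gap is at least a constant times $\omega^{-12n}$, which exceeds $\delta$ for large $n$.

In each cylinder the strands of the link run diagonally from one end to the other. So every component of $D(\alpha,\beta)$ passes through one of boundedly many crossings, and there are $O(1)$ components.

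Finally, we remove the edges with zero current, one at a time. Deleting or contracting such an edge changes neither the resistance nor the other currents. The two operations are the two smoothings of its crossing, and at least one of them does not increase the number of link components. We use that one. It keeps the diagram connected, since a disconnecting smoothing increases the number of components. The resulting pair is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (2) follows from Proposition~\ref{prop:upper}.

For (1), Propositions~\ref{prop:cyl} and~\ref{prop:knot} give, for each large $n$, a knot diagram with at most $24n+C_0$ crossings, where $C_0$ is a constant. Given a large $c$, take the largest $n$ with $24n+C_0+14\le c$. A $(j,4)$-insertion can add any odd number of crossings that is at least $7$. So one or two further insertions bring the number of crossings to exactly $c$. By Proposition~\ref{prop:knot}, the resulting hyperbolic alternating knot has $c(K)=c$ and $\diam(K)\ge2/\delta-2c$. Since $1/\delta\asymp\omega^{24n}\asymp\omega^c$, this proves (1).
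\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
Suppose a diagram has at most $c$ crossings and $t'\le t$ twist regions. Proposition~\ref{prop:uppertwist} and the inequality of arithmetic and geometric means give $\diam(K)\le(Cc/t')^{t'}$. We may take $C\ge e$, and then this is at most $(Cc/t)^t$.

For the lower bound let $n=\lfloor c/t\rfloor\geq2$. Let $\alpha_1$ be a path of $n$ edges, and let $\alpha_{j+1}$ be the dual of $\alpha_j$ in series with a path of $n$ edges. Then $T(\alpha_j)$ is a rational tangle with $j$ twist regions. Its network has resistance $p_j/p_{j-1}$, where
\[
p_0=1,\qquad p_1=n,\qquad p_{j+1}=np_j+p_{j-1}.
\]
By induction, a total current $p_{j-1}$ through $\alpha_j$ gives every edge a nonzero integer current. So all gaps of $\alpha_j$ are at least $1/(p_j+p_{j-1})$. Since $p_j^2-p_{j+1}p_{j-1}=\pm1$, the pair $(\alpha_j,\alpha_{j+1})$ has
\[
1/\delta=(p_j+p_{j-1})(p_{j+1}+p_j)\ge n^{2j+1},
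\]
and it is admissible. The same identity shows that the two fractions differ modulo $2$, so the two rational tangles pair the four ends differently. Hence $D(\alpha_j,\alpha_{j+1})$ has two components.

One $(3,3)$-insertion at a crossing on the ring gives an alternating knot with $(2j+1)n+10$ crossings, divided into $2j+7$ twist regions. Take $j=\lfloor(t-7)/2\rfloor\ge3$. Then these numbers are at most $c$ and $t$. By Proposition~\ref{prop:knot},
\[
\diam(K)\ge2n^{2j+1}-2\bigl((2j+1)n+10\bigr)\ge n^{2j+1}\ge n^{t-7}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
Let $p/q$ be given, with $q>0$. Choose $a>2q$ with $a\equiv p\pmod{2q}$, and put $a'=2qa+1$. For integers $0<i<n$, the network of $n-i$ parallel paths with $i$ edges each has $\theta=i/n$, and all its gaps are $1/n$. Let $\alpha$ and $\beta$ be these networks for $(i,n)=(4q^2,a')$ and $(2q,a)$, respectively. Then $\theta_\beta-\theta_\alpha=2q/(aa')$, so the pair is admissible. Moreover
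\[
\frac2{\theta_\beta-\theta_\alpha}=2a^2+\frac aq\equiv\frac pq\pmod{2\mathbb Z}.
\]
Proposition~\ref{prop:knot} gives a knot with a slope $r=b(\rho)+w$ such that $r-p/q$ is an even integer.

A $(j,4)$-insertion changes $b$ by $\varepsilon(j+4)$. It changes the writhe by $\varepsilon j\pm4$, where the last sign depends only on the orientations at the corner. So it changes $r$ by $2\varepsilon j$ plus a multiple of $8$ that does not depend on $j$. As $j$ is odd, after at most one such insertion we have $r-p/q\in4\mathbb Z$.

Now make a $(j,4)$-insertion and a $(j',4)$-insertion at adjacent corners of an original crossing. They have opposite handedness, so $r$ changes by $2\varepsilon(j-j')$ plus a fixed multiple of $8$. Since $j-j'$ can be any even integer, we can arrange that $r=p/q$. The resulting knot is alternating and hyperbolic by Proposition~\ref{prop:knot}.
\end{proof}

\end{document}
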